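\documentclass[12pt,hidelinks,leqno]{amsart}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Bcal}{\mathcal{B}_K}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\NC}{{\rm NC}}
\newcommand{\Linf}{{\rm L}^\infty}

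\begin{document}

\title[Free wreath products and the multiplicative unitary]{Free wreath products by finite quantum groups via the multiplicative unitary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fima and Qiu which describes the free wreath product of a compact quantum group $\GG$ by a finite quantum group $K$ as a smash product and expresses its Haar state through free cumulants. The decomposition and the state both come from conjugation by the multiplicative unitary of $K$. When $K$ is a group dual, the same construction gives an elementary proof of their results on centers, fullness, simplicity and uniqueness of trace, without the assumption that $\Linf(\GG)$ is a factor.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Among Woronowicz's compact quantum groups \cite{Wo98}, the free wreath products of Bichon \cite{Bi04} describe the symmetries of several disjoint copies of a graph. Fima and Pittau \cite{FP16}, and then Fima and Troupel \cite{FT25}, extended the construction, so that the right-hand factor may now be any compact quantum group with a state-preserving action on a finite-dimensional C*-algebra. A finite quantum group $K$ acts on $C(K)$ by its comultiplication. Every compact quantum group $\GG$ therefore gives rise to a free wreath product
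\[
\WW=\GG\wr_{*,\Delta_K}K .
\]
The algebra $C(\WW)$ is generated by $C(K)$ and by the coefficients $\nu_x(a)$ of the universal quantum homomorphism $\rho:C(\GG)\to C(K)\ot\Ucal$.

\medskip

\noindent Haar states of free wreath products were characterized in \cite{FT24,FT25} by vanishing conditions on reduced words. For $\WW$, Fima and Qiu \cite{FQ25} found a closed formula. The purpose of this note is to give a simpler proof of their theorem.

\begin{mainthm}[Fima--Qiu]\label{ThmA}
Let $\GG$ be a compact quantum group, $K$ a finite quantum group, $D=\dim C(K)$, and $\Bcal$ an orthonormal basis of ${\rm L}^2(K,h_K)$. Then $C(\WW)\simeq\Ucal\#C(K)$, and each word in the generators lies in the linear span of the elements $\nu_{x_1}(a_1)\cdots\nu_{x_n}(a_n)b$, with $n\geq0$, $x_i\in\Bcal$, $a_i\in C(\GG)$ and $b\in C(K)$. The Haar state is determined by $h_\WW(b)=h_K(b)$ and, for $n\geq1$,
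\[
h_\WW\bigl(\nu_{x_1}(a_1)\cdots\nu_{x_n}(a_n)b\bigr)
=h_K(b)\sum_{\pi\in\NC(n)}\frac{\kappa_\pi^{h_\GG}(a_1,\dots,a_n)}{D^{n-|\pi|}}
\prod_{\{v_1<\dots<v_r\}\in\pi}h_K\bigl((x_{v_1}\cdots x_{v_r})^*\bigr).
\]
\end{mainthm}

\noindent The only earlier proof that we know is the one in \cite{FQ25}. Like that proof, ours constructs a state $\omega$ on $\Ucal$ with prescribed cumulants and shows that $\omega\ot h_K$ is invariant. Both steps are done differently.

\medskip

\noindent In \cite{FQ25} the state is assembled from the matrix blocks of $C(K)$, as a free product of corners of free products. Its cumulants are then obtained from the compression theorem of Nica and Speicher and a change of basis. Here it is the distribution of $W(1\ot a)W^*$, where $W$ is the multiplicative unitary of $K$, taken free from $a$. The cumulants are read off from their defining recursion, and no structure theory of $\Ucal$ is needed.

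\medskip

\noindent The longest part of \cite{FQ25} is the proof of invariance. It integrates the first leg of the coproduct, which requires moving elements of $C(K)$ across a word of length $n$ and following up to $2n$ Sweedler legs of each through an induction on partitions. We integrate the second leg, where nothing has to be moved because $\Delta(\Ucal)\subset C(\WW)\ot\Ucal$. Invariance can then be tested on a single cumulant. There it holds because the adjoint of an intertwiner between unitaries is an intertwiner.

\medskip

\noindent For $K=\widehat\Lambda$, with $\Lambda$ a finite group, the smash product is a crossed product $\Ucal\rtimes_\alpha\Lambda$, with canonical unitaries $u_g$. Let $\Ucal_r$ and $\Ucal''$ be the C*-algebra and the von Neumann algebra given by the GNS construction of $h_\WW|_\Ucal$. We also recover the second theorem of \cite{FQ25}, in which $\Linf(\GG)$ was assumed to be a diffuse \emph{factor}.

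\begin{mainthm}\label{ThmB}
Let $K=\widehat\Lambda$, let $Z$ be the center of $\Lambda$, and let $s:Q=\Lambda/Z\to\Lambda$ be a section with $s(e)=e$. For $\chi\in\widehat Z$, put $p_\chi=|Z|^{-1}\sum_{z\in Z}\overline{\chi(z)}u_z$ and $c_\chi(q,r)=\chi(s(q)s(r)s(qr)^{-1})$. The $p_\chi$ are central projections with sum $1$, and
\[
\Linf(\WW)p_\chi\simeq\Ucal''\rtimes_{\bar\alpha,c_\chi}Q,\qquad
C_r(\WW)p_\chi\simeq\Ucal_r\rtimes_{r,\bar\alpha,c_\chi}Q,
\]
where $\bar\alpha$ is induced by $\alpha$. Suppose that $\GG$ is of Kac type, $\Linf(\GG)$ is diffuse and $\Lambda\neq\{e\}$. Then every $\Linf(\WW)p_\chi$ is a full ${\rm II}_1$-factor and every $C_r(\WW)p_\chi$ is simple with a unique trace. Hence the centers of $\Linf(\WW)$ and $C_r(\WW)$ are both ${\rm L}(Z)=C^*(Z)$, and there is a single summand when $Z=\{e\}$.
\end{mainthm}

\noindent The proof in \cite{FQ25} relies on the simplicity and fullness theorems of \cite{FMP24}, on relative commutants in amalgamated free products, and on permanence theorems for outer actions. We replace these by two direct arguments in a crossed product of $C_r(\GG)*\ell^\infty(\Lambda)$.

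\medskip

\noindent Several of our tools come from earlier work. The passage between invariant moments and invariant cumulants is the mechanism behind the easy half of the free de Finetti theorem \cite{KS09}; for $h_\GG$ it is \cite[Lemma~5.1]{FQ25}. The use of the multiplication map as an intertwiner is basic in \cite{FP16}, and Qiu \cite{Qi26} determined the intertwiners of $\WW$ when $\GG$ and $K$ are both group duals. Viewing $\Ucal$ as a coideal follows Radford \cite{Ra85}. Our model for $\omega$ is akin to the duality between free shifts and free product actions \cite{HU02}. The arguments for Theorem~\ref{ThmB} adapt those of \cite{MvN43,Ba95} for fullness and of \cite{Po75,Av82,Dy99} for simplicity.

\section{Preliminaries}

\noindent Homomorphisms are unital, inner products are linear in the second variable, and summation is implicit in Sweedler notation.

\subsection{Compact and finite quantum groups}

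For a compact quantum group $\GG$, we write $C(\GG)$ for the universal C*-algebra, $\Pol(\GG)$ for its dense Hopf $*$-algebra and $h_\GG$ for the Haar state, which is invariant on both sides. Its GNS construction gives $C_r(\GG)\subset\Linf(\GG)$, on which $h_\GG$ is faithful \cite{Wo98}.

Let $K$ be finite, with antipode $S$. Then $h_K$ is a faithful trace \cite{VD97}. Let $H$ be $C(K)$ with the inner product $\langle x,y\rangle=h_K(x^*y)$, and let $\xi\in H$ be the vector $1$. We view $C(K)\subset\Lcal(H)$ by left multiplication and write $\tr$ for the normalized trace of $\Lcal(H)$. Sums over elements of $C(K)$ run over $\Bcal$. If $C$ is a C*-algebra, the \emph{coefficients} of $X\in C(K)\ot C$ are
\[
X_x=(h_K(x^*\,\cdot\,)\ot\id)(X),\qquad x\in C(K).
\]
They are antilinear in $x$, and $X=\sum_xx\ot X_x$.

Put $R_{xy}=\Delta_K(y)_x$ for $x,y\in\Bcal$. We have $\sum_xR_{xy}^*R_{xz}=(h_K\ot\id)\Delta_K(y^*z)=\delta_{y,z}1$. Thus $R$ is an isometry in the finite-dimensional algebra $M_D(C(K))$, hence a unitary. Finally, define $w_y\in\Lcal(H)$ by $w_yk=\Delta_K(k)_y$. The \emph{multiplicative unitary} \cite{BS93} is $W=\sum_yy\ot w_y\in C(K)\ot\Lcal(H)$. We recall its standard properties.

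\begin{lemma}\label{LemW}
The operator $W$ is unitary and, for $k,y,z\in C(K)$,
\[
W(y\ot\xi)=y\ot\xi,\qquad W(1\ot k)W^*=\Delta_K(k),\qquad \tr(w_z^*w_y)=D^{-1}\langle y,z\rangle .
\]
\end{lemma}

\begin{proof}
The operator $W$ sends the vector $y\ot k$ to $\Delta_K(k)(y\ot1)$. It is isometric by invariance of $h_K$, and the first two identities follow from this formula. For $y,z\in\Bcal$, traciality of $h_K$ and unitarity of $R$ give $D\,\tr(w_z^*w_y)=\sum_kh_K(R_{zk}^*R_{yk})=h_K((RR^*)_{yz})=\delta_{y,z}$.
\end{proof}

\subsection{Free probability}

Let $\varphi$ be a unital functional on an algebra $\mathcal A$. Its free cumulants are the multilinear forms $\kappa_n$ defined by $\varphi(X_1\cdots X_n)=\sum_{\pi\in\NC(n)}\kappa_\pi(X_1,\dots,X_n)$, where $\kappa_\pi$ is the product of the cumulants over the blocks of $\pi$. Sorting the partitions by the block containing $1$ gives the equivalent recursion
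\begin{equation}\label{EqRec}
\varphi(X_1\cdots X_n)=\sum_V\kappa_r(X_{v_1},\dots,X_{v_r})\,\varphi(g_1)\cdots\varphi(g_r).
\end{equation}
Here $V=\{1=v_1<\dots<v_r\}\subset\{1,\dots,n\}$, and the \emph{gaps} $g_i$ are the possibly empty subwords defined by $X_1\cdots X_n=X_{v_1}g_1\cdots X_{v_r}g_r$.

Cumulants that mix elements of two free subalgebras $A$ and $M$ vanish \cite[Theorem~11.16]{NS06}. So, for $a_i\in A$ and $c_i\in M$, sorting by the block containing $a_1$ gives
\begin{equation}\label{EqFree}
\varphi(c_0a_1c_1\cdots a_nc_n)=\sum_V\kappa_r(a_{v_1},\dots,a_{v_r})\,\varphi(G_1)\cdots\varphi(G_{r-1})\,\varphi(c_0G_r),
\end{equation}
where the word on the left is cut as $c_0a_{v_1}G_1\cdots a_{v_r}G_r$.

Now let $E\subset\mathcal A$ be a subspace, $C$ a unital algebra, and $X\mapsto X_{(1)}\ot X_{(2)}$ a linear map $E\to C\ot_{\rm alg}E$. Call an $n$-linear form $f$ on $E$ \emph{invariant} if
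\[
X_{1(1)}\cdots X_{n(1)}\,f(X_{1(2)},\dots,X_{n(2)})=f(X_1,\dots,X_n)1\qquad\text{for all }X_i\in E.
\]

\begin{lemma}\label{LemInv}
The moments $\varphi_n(X_1,\dots,X_n)=\varphi(X_1\cdots X_n)$ are all invariant if and only if the cumulants $\kappa_n$ are all invariant.
\end{lemma}

\begin{proof}
Suppose that both are invariant in orders less than $n$, and consider a term of \eqref{EqRec} with $r<n$. Each gap consists of consecutive letters, so its Sweedler sum can be done first, and it gives the scalar $\varphi(g_i)$. The remaining sum is evaluated by invariance of $\kappa_r$. Hence this term is invariant, and so is $\varphi_n-\kappa_n$. Both implications follow by induction.
\end{proof}

\section{A state on the universal quantum homomorphism algebra}

\noindent Let $\rho:C(\GG)\to C(K)\ot\Ucal$ be the universal quantum homomorphism; see \cite{FMP24}. This means that every $*$-homomorphism $C(\GG)\to C(K)\ot C$ is $(\id\ot\theta)\rho$ for a unique $*$-homomorphism $\theta:\Ucal\to C$. The coefficients $\nu_x(a)=\rho(a)_x$ span a self-adjoint subspace which generates $\Ucal$, and $\nu_x(1)=h_K(x^*)1$.

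Consider the von Neumann free product
\[
(\mathcal P,\varphi)=(\Linf(\GG),h_\GG)*(\Lcal(H),\tr),
\]
on which $\varphi$ is a faithful normal state \cite{VDN92}. We use the same letter for $a\in C(\GG)$ and for its image in $\mathcal P$. Define $\theta:\Ucal\to\mathcal P$ and the state $\omega$ on $\Ucal$ by
\[
(\id\ot\theta)\rho(a)=W(1\ot a)W^*,\qquad \omega=\varphi\circ\theta .
\]
Since $h_K(x^*yz^*)=\langle xz,y\rangle$, we have
\begin{equation}\label{EqModel}
\theta(\nu_x(a))=\sum_zw_{xz}\,a\,w_z^*,\qquad\text{and in particular}\qquad\sum_zw_{xz}w_z^*=h_K(x^*)1 .
\end{equation}

\begin{theorem}\label{ThmState}
For all $x_i\in C(K)$ and $a_i\in C(\GG)$,
\[
\kappa_n^\omega\bigl(\nu_{x_1}(a_1),\dots,\nu_{x_n}(a_n)\bigr)=D^{1-n}\,\kappa_n^{h_\GG}(a_1,\dots,a_n)\,h_K\bigl((x_1\cdots x_n)^*\bigr).
\]
\end{theorem}

\begin{proof}
Put $X_i=\theta(\nu_{x_i}(a_i))$. With the notation of \eqref{EqRec}, we show by induction on $n$ that, for $c,c'\in\Lcal(H)$,
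\begin{equation}\label{EqInd}
\varphi(cX_1\cdots X_nc')=\tr(cc')\sum_VD^{1-r}\kappa_r^{h_\GG}(a_{v_1},\dots,a_{v_r})\,h_K\bigl((x_{v_1}\cdots x_{v_r})^*\bigr)\prod_{i=1}^r\varphi(g_i).
\end{equation}
The case $c=c'=1$ proves the theorem, because \eqref{EqRec} determines the cumulants.

The induction hypothesis gives $\varphi(cgc')=\tr(cc')\varphi(g)$ for every shorter word $g$ and all $c,c'$; this is trivial for the empty word. Expand each $X_i$ by \eqref{EqModel}, apply \eqref{EqFree}, and recombine the letters $X_i$ with $i\notin V$. With $y_i=x_{v_i}$, the term indexed by $V$ is $\kappa_r^{h_\GG}(a_{v_1},\dots,a_{v_r})$ times
\[
\sum_{z_1,\dots,z_r}\varphi\bigl(c\,w_{y_1z_1}w_{z_r}^*\,g_rc'\bigr)\prod_{i=1}^{r-1}\varphi\bigl(w_{z_i}^*\,g_i\,w_{y_{i+1}z_{i+1}}\bigr).
\]
By induction and Lemma~\ref{LemW}, the $i$-th factor of the product is $D^{-1}\langle y_{i+1}z_{i+1},z_i\rangle\varphi(g_i)$. Now $\sum_z\langle y',z\rangle w_{yz}=w_{yy'}$. Summing successively over $z_1,\dots,z_{r-1}$ therefore turns $w_{y_1z_1}$ into $w_{y_1\cdots y_rz_r}$. Summing over $z_r$ by \eqref{EqModel}, we are left with
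\[
D^{1-r}\,h_K\bigl((y_1\cdots y_r)^*\bigr)\,\varphi(g_1)\cdots\varphi(g_{r-1})\,\varphi(cg_rc').
\]
Since $\varphi(cg_rc')=\tr(cc')\varphi(g_r)$, this proves \eqref{EqInd}.
\end{proof}

\begin{remark}
The following comparison is not used in the proofs. On a block $M_N(\C)$ of $C(K)$ one has $h_K=\frac ND{\rm Tr}$. By Theorem~\ref{ThmState}, the cumulants of the matrix entries of the $\rho(a_i)$ equal $N^{1-n}\kappa_n^{h_\GG}(a_1,\dots,a_n)$ for cyclic indices within one block, and vanish otherwise. By \cite[Theorems~11.16 and~14.18]{NS06}, $\omega$ is thus the state $\widetilde\omega$ of \cite{FMP24,FQ25}. So $\Ucal_r$ and $\Ucal''$ have the same meaning here as there.
\end{remark}

\section{Free wreath product and smash product}

\begin{definition}[\cite{FT25}]
The algebra $C(\WW)$ is the universal C*-algebra generated by the ranges of $*$-homomorphisms $j:\Ucal\to C(\WW)$ and $\iota:C(K)\to C(\WW)$ such that $(\id\ot j)\rho(a)$ commutes with $(\id\ot\iota)\Delta_K(k)$ for all $a\in C(\GG)$ and $k\in C(K)$. With $j$ and $\iota$ suppressed, the coproduct $\Delta$ agrees with $\Delta_K$ on $C(K)$ and satisfies, for $a\in\Pol(\GG)$,
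\begin{equation}\label{EqCoprod}
\Delta(\nu_x(a))=\sum_yU_{xy}(a_{(1)})\ot\nu_y(a_{(2)}),\qquad\text{where}\quad U_{xy}(a)=\bigl(\rho(a)\Delta_K(y)\bigr)_x .
\end{equation}
\end{definition}

\noindent Given a $C(K)$-module $*$-algebra structure $\triangleright$ on $\Ucal$, the smash product $\Ucal\#C(K)$ is the $*$-algebra with underlying space $\Ucal\ot C(K)$ which contains both factors and satisfies $kX=(k_{(1)}\triangleright X)k_{(2)}$.

\begin{proposition}\label{PropSmash}
There is a module $*$-algebra structure on $\Ucal$ with $k\triangleright\nu_x(a)=\nu_{S(k_{(1)})^*xk_{(2)}^*}(a)$, and $X\ot k\mapsto j(X)\iota(k)$ is a $*$-isomorphism $\Ucal\#C(K)\to C(\WW)$. In particular, $\Ucal\#C(K)$ equals its universal C*-completion.
\end{proposition}

\begin{proof}
Represent $\Ucal$ faithfully on a Hilbert space $L$. In $C(K)\ot\Lcal(H)\ot\Lcal(L)$, the element $W_{12}\rho(a)_{13}W_{12}^*$ commutes with $\Delta_K(k)_{12}=W_{12}(1\ot k\ot1)W_{12}^*$. Hence $C(\WW)$ acts on $H\ot L$, with $\iota(k)$ acting as $k\ot1$ and $(\id\ot j)\rho(a)$ as $W_{12}\rho(a)_{13}W_{12}^*$. As $W_{12}$ is the identity on $H\ot\xi\ot L$, we get
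\[
\iota(k)j(X)(\xi\ot\zeta)=k\ot X\zeta,\qquad X\in\Ucal,\ \zeta\in L .
\]
Thus $\Vert\sum_y\iota(y)j(X_y)\Vert\geq\max_y\Vert X_y\Vert$ for all $X_y\in\Ucal$. Taking adjoints, we see that the map in the statement is injective with closed range. We omit $j$ and $\iota$ from now on.

The adjoint action $k\triangleright X=k_{(1)}XS(k_{(2)})$ makes $C(\WW)$ a module $*$-algebra, in which $kX=(k_{(1)}\triangleright X)k_{(2)}$. As in \cite[Proposition~4.3]{FQ25}, the identity $1\ot k=(S(k_{(1)})\ot1)\Delta_K(k_{(2)})$ and the defining relation give
\[
(1\ot k_{(1)})\rho(a)(1\ot S(k_{(2)}))=(S(k_{(1)})\ot1)\rho(a)(k_{(2)}\ot1).
\]
Taking coefficients yields the formula for $k\triangleright\nu_x(a)$, so $\Ucal$ is a submodule. Our map is therefore a $*$-homomorphism. It is onto, since its range is closed and contains the generators.
\end{proof}

\section{The Haar state}

\noindent We need one identity in $C(\WW)$.

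\begin{lemma}\label{LemKey}
For all $x_i\in\Bcal$ and $a_i\in C(\GG)$,
\[
\sum_{y_1,\dots,y_n}U_{x_1y_1}(a_1)\cdots U_{x_ny_n}(a_n)\,h_K\bigl((y_1\cdots y_n)^*\bigr)=\nu_{x_1\cdots x_n}(a_1\cdots a_n).
\]
\end{lemma}

\begin{proof}
By multilinearity we may assume that the $a_i$ are unitary. Put $a=a_1\cdots a_n$. The matrices $U(a_i)=\rho(a_i)R$ and $U(a)=\rho(a)R$ are then unitaries of $\Lcal(H)\ot C(\WW)$. Hence
\[
T=U(a_1)_{1,n+1}\cdots U(a_n)_{n,n+1}\in\Lcal(H^{\ot n})\ot C(\WW)
\]
is unitary. Let $m:H^{\ot n}\to H$ be the multiplication. The defining relation gives
\[
\rho(a_1)\Delta_K(y_1)\cdots\rho(a_n)\Delta_K(y_n)=\rho(a)\Delta_K(y_1\cdots y_n),
\]
that is, $(m\ot1)T=U(a)(m\ot1)$. Taking adjoints and using unitarity, we get $T(m^*\ot1)=(m^*\ot1)U(a)$. Apply both sides to $\xi$ and pair with $x_1\ot\dots\ot x_n$.
\end{proof}

\begin{theorem}\label{ThmHaar}
For all $X\in\Ucal$ and $b\in C(K)$, one has $h_\WW(Xb)=\omega(X)h_K(b)$.
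\end{theorem}

\begin{proof}
Let $E$ be the span of the $\nu_x(a)$ with $a\in\Pol(\GG)$. By \eqref{EqCoprod}, $\Delta(E)\subset C(\WW)\ot_{\rm alg}E$. For such generators $X_i=\nu_{x_i}(a_i)$, Theorem~\ref{ThmState} and Lemma~\ref{LemKey} give
\begin{align*}
X_{1(1)}\cdots X_{n(1)}\,\kappa_n^\omega(X_{1(2)},\dots,X_{n(2)})
&=D^{1-n}\,\nu_{x_1\cdots x_n}(a_{1(1)}\cdots a_{n(1)})\,\kappa_n^{h_\GG}(a_{1(2)},\dots,a_{n(2)})\\
&=D^{1-n}\,\nu_{x_1\cdots x_n}(1)\,\kappa_n^{h_\GG}(a_1,\dots,a_n)\\
&=\kappa_n^\omega(X_1,\dots,X_n)1 .
\end{align*}
The second equality is Lemma~\ref{LemInv} for the invariant state $h_\GG$ on $\Pol(\GG)$. The other implication of that lemma now shows that $(\id\ot\omega)\Delta(X)=\omega(X)1$ for every product $X$ of elements of $E$.

By Proposition~\ref{PropSmash}, $h(Xb)=\omega(X)h_K(b)$ defines a unital linear functional on $C(\WW)$. For $X$ as above, $\Delta(X)$ is a finite sum of tensors whose second legs lie in $\Ucal$. Therefore
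\[
(\id\ot h)\Delta(Xb)=X_{(1)}\omega(X_{(2)})\,b_{(1)}h_K(b_{(2)})=h(Xb)1 .
\]
Applying $h_\WW$ and using its invariance, we obtain $h_\WW(Xb)=h(Xb)$. These products $X$ span a dense subspace of $\Ucal$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
The decomposition is Proposition~\ref{PropSmash}. The relation $k\nu_x(a)=(k_{(1)}\triangleright\nu_x(a))k_{(2)}$ puts every word in the stated form. The formula for $h_\WW$ follows from Theorem~\ref{ThmHaar} by summing the cumulants of Theorem~\ref{ThmState} over $\NC(n)$.
\end{proof}

\section{Operator algebras in the group dual case}

\noindent In this section we prove Theorem~\ref{ThmB}. Let $K=\widehat\Lambda$ and $\Bcal=\Lambda$. Proposition~\ref{PropSmash} reads $C(\WW)=\Ucal\rtimes_\alpha\Lambda$, with $\alpha_g(\nu_x(a))=\nu_{gxg^{-1}}(a)$. All groups below are finite, so every element of a crossed product has a unique finite Fourier expansion, and full and reduced crossed products agree.

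\subsection{The decomposition}

The $w_y$, $y\in\Lambda$, are now the minimal projections of $C=\ell^\infty(\Lambda)$. Put $A=C_r(\GG)$, and let $P\subset\mathcal P$ be the C*-algebra generated by $A$ and $C$, which is their reduced free product. The group $F=\Lambda\times\Lambda$ acts on $P$ and $P''$ by the $\varphi$-preserving free product automorphisms
\[
\sigma_{(g,k)}|_A=\id,\qquad\sigma_{(g,k)}(w_y)=w_{gyk^{-1}} .
\]
The kernel of $\sigma$ is the central subgroup $Z_0=\{(z,z):z\in Z\}$. Let $q_\chi=|Z|^{-1}\sum_{z\in Z}\overline{\chi(z)}u_{(z,z)}$, a central projection of $P\rtimes F$.

\begin{proposition}\label{PropCorner}
The first assertion of Theorem~\ref{ThmB} holds. Moreover,
\[
(P\rtimes F)q_\chi\simeq M_D\bigl(C_r(\WW)p_\chi\bigr),\qquad(P''\rtimes F)q_\chi\simeq M_D\bigl(\Linf(\WW)p_\chi\bigr).
\]
\end{proposition}

\begin{proof}
The words $w_{y_0}a_1w_{y_1}\cdots a_nw_{y_n}$ span a dense subspace of $P$. By \eqref{EqModel}, the sum of the translates of such a word under $\{e\}\times\Lambda$ is $\theta\bigl(\nu_{y_0y_1^{-1}}(a_1)\cdots\nu_{y_{n-1}y_n^{-1}}(a_n)\bigr)$. Hence $P_0=\theta(\Ucal)$ and $P_0''$ are the fixed-point algebras of $\{e\}\times\Lambda$ in $P$ and $P''$. As $\varphi$ is faithful, $P_0=\Ucal_r$ and $P_0''=\Ucal''$. Since $\theta\alpha_g=\sigma_{(g,e)}\theta$, we obtain a surjection $C(\WW)\to P_0\rtimes\Lambda$. By Theorem~\ref{ThmHaar}, it carries $h_\WW$ to the canonical faithful normal state of $P_0''\rtimes\Lambda$. Thus
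\[
C_r(\WW)=P_0\rtimes\Lambda,\qquad\Linf(\WW)=P_0''\rtimes\Lambda .
\]

The next step is the standard one, as in \cite{FQ25}. The $u_z$, $z\in Z$, are central, so the $p_\chi$ are central projections with sum $1$, and $u_zp_\chi=\chi(z)p_\chi$. The elements $v_q=u_{s(q)}p_\chi$ implement $\bar\alpha$ and satisfy $v_qv_r=c_\chi(q,r)v_{qr}$. Each element of the $p_\chi$-summand has the form $\sum_qX_qv_q$, with $X_q$ in $P_0$ or $P_0''$ respectively. This expression is unique, because its Fourier coefficient at $s(q)$ is $X_q/|Z|$. So the summands are the stated twisted crossed products.

Finally, $f=D^{-1}\sum_{k\in\Lambda}u_{(e,k)}$ is a minimal projection of the unital subalgebra $C\rtimes(\{e\}\times\Lambda)\simeq M_D(\C)$. Hence $P\rtimes F\simeq M_D(f(P\rtimes F)f)$. The map $X\mapsto Xf$ is an isomorphism from $P_0\rtimes(\Lambda\times\{e\})$ onto $f(P\rtimes F)f$, and it sends $p_\chi$ to $q_\chi f$. The same argument applies to $P''$.
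\end{proof}

\noindent From now on, $\GG$ is of Kac type, $A''=\Linf(\GG)$ is diffuse and $D\geq2$. Then $\varphi$ is a trace; let $\tau$ be the canonical trace of $P''\rtimes F$. The $\tau$-preserving conditional expectation onto $C^*(Z_0)=\bigoplus_\chi\C q_\chi$ is
\[
\mathbb E\Bigl(\sum_{g\in F}y_gu_g\Bigr)=\sum_{g\in Z_0}\varphi(y_g)u_g .
\]
By diffuseness there is a unitary $v\in A''$ with $\varphi(v^k)=0$ for $k\neq0$. Let $t\in C$ be a function taking each $D$-th root of unity once. Then $\varphi(t)=0$, and $\sigma_g(t)=t$ only for $g\in Z_0$.

A \emph{reduced word} is a non-empty alternating product of trace-zero elements of $A$ and $C$. Let $S_A$, respectively $S_C$, be the span of those which begin and end in $A$, respectively in $C$. Let $p$ be the projection of ${\rm L}^2(P)$ onto the closed span of those which begin in $C$. For $a\in A''$ and $g\in F$, we have
\begin{equation}\label{EqWords}
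pap=\varphi(a)p,\qquad t\,(\C1+S_A)\,\sigma_g(t)^*\subset\C1+S_C .
\end{equation}

\subsection{The von Neumann algebra}

\begin{theorem}\label{ThmVN}
Each $\Linf(\WW)p_\chi$ is a full ${\rm II}_1$-factor.
\end{theorem}

\begin{proof}
Let $(X_i)$ be a bounded net in $P''\rtimes F$ with $\Vert[X_i,v]\Vert_2\to0$ and $\Vert[X_i,t]\Vert_2\to0$. We show that $\Vert X_i-\mathbb E(X_i)\Vert_2\to0$. Each Fourier component satisfies the same hypothesis, so we may take $X_i=y_iu_g$. Then $vy_iv^*-y_i\to0$ and $ty_i\sigma_g(t)^*-y_i\to0$ in ${\rm L}^2(P)$.

The projections $v^kpv^{-k}$ are pairwise orthogonal by \eqref{EqWords}. Since $p$ commutes with right multiplication by $A''$, we get for every $n$
\[
\Vert y_i\Vert_2^2\geq\sum_{k=1}^n\Vert p(v^{-k}y_iv^k)\Vert_2^2=n\Vert py_i\Vert_2^2+o(1).
\]
Hence $py_i\to0$, and likewise $p(y_i^*)\to0$. So $y_i=\varphi(y_i)1+\eta_i+o(1)$, with $\eta_i\in\overline{S_A}$. By \eqref{EqWords}, the component of $ty_i\sigma_g(t)^*$ in $\overline{S_A}$ tends to $0$, and therefore $\eta_i\to0$. It follows that $\varphi(y_i)(t\sigma_g(t)^*-1)\to0$, so $\varphi(y_i)\to0$ unless $g\in Z_0$. This proves our assertion.

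Thus bounded central nets in $(P''\rtimes F)q_\chi$ are asymptotically scalar. This algebra is finite and contains a copy of $A''$. By Proposition~\ref{PropCorner}, $\Linf(\WW)p_\chi$ is a ${\rm II}_1$-factor whose bounded central nets are asymptotically scalar. Such a factor is full. Indeed, if inner automorphisms $\Ad(b_i)$ converge, then $(b_j^*b_i)_{i,j}$ is a central net. So $(b_i)$ is $\Vert\cdot\Vert_2$-Cauchy modulo scalars, and the limit is inner.
\end{proof}

\subsection{The reduced C*-algebra}

\begin{theorem}\label{ThmCstar}
Each $C_r(\WW)p_\chi$ is simple with a unique trace.
\end{theorem}

\begin{proof}
For $X\in P\rtimes F$, let $\mathcal K(X)$ be the norm-closed convex hull of the conjugates of $X$ by unitaries of $P$. Note that $Y\in\mathcal K(X)$ implies $\mathcal K(Y)\subset\mathcal K(X)$. It suffices to show that $\mathbb E(X)\in\mathcal K(X)$. Indeed, on $(P\rtimes F)q_\chi$ one has $\mathbb E(X)=|Z|\tau(X)q_\chi$. Every trace on this algebra is then a multiple of $\tau$. As $\tau$ is faithful, every non-zero closed ideal contains $q_\chi$, and Proposition~\ref{PropCorner} concludes.

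Convex combinations of these conjugations are contractive, preserve each $Pu_g$, fix $C^*(Z_0)$ and do not change $\mathbb E(X)$. We may therefore treat the Fourier components one after another, and assume that $X=yu_g$.

Since $v^k\to0$ weakly, Kaplansky's density theorem provides a net of unitaries of $A$ tending weakly to $0$. So, for every $n$, there are unitaries $b_1,\dots,b_n\in A$ with $|\varphi(b_i^*b_j)|\leq1/n$ for $i\neq j$. By \eqref{EqWords}, $\Vert\sum_ib_ipb_i^*\Vert=\Vert(\varphi(b_i^*b_j))_{i,j}\Vert\leq2$. Any $d\in S_C$ satisfies $d=dp+pd(1-p)$ on ${\rm L}^2(P)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{EqPowers}
\Bigl\Vert\frac1n\sum_{i=1}^nb_idb_i^*\Bigr\Vert\leq2\sqrt{2/n}\,\Vert d\Vert .
\end{equation}

Put $\lambda=\varphi(t\sigma_g(t)^*)$. We claim that $\lambda\varphi(y)u_g\in\mathcal K(yu_g)$ for all $y\in P$. By density, we may assume that $y-\varphi(y)1$ is a finite sum of trace-zero elements of $A$ and of products $ada'$, with $a,a'\in A$ and $d\in S_C$. Choose a unitary $b\in A$ making all the $\varphi(ba)$ and $\varphi(a'b^*)$ small. Then $byb^*$ is as close as we wish to $\varphi(y)1+S_A$. By \eqref{EqWords}, $tb(yu_g)b^*t^*$ is equally close to $(\lambda\varphi(y)1+S_C)u_g$. As $u_g$ commutes with $A$, the claim follows from \eqref{EqPowers}.

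If $g\in Z_0$, then $\lambda=1$ and we are done. Otherwise $\lambda\neq1$ and $|\lambda|\leq1$. Iterating the claim gives $\lambda^k\varphi(y)u_g\in\mathcal K(yu_g)$ for all $k\geq1$, and the Ces\`aro means of these elements tend to $0=\mathbb E(yu_g)$.
\end{proof}

\noindent Proposition~\ref{PropCorner} and Theorems~\ref{ThmVN} and~\ref{ThmCstar} together prove Theorem~\ref{ThmB}.

\end{document}
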